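\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cB{{\mathcal B}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\red{\operatorname{red}}
\newcommand\ch{\operatorname{ch}}
\newcommand\A{\operatorname{A}}
\newcommand\X{\operatorname{X}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}

\title[Chow rings of homogeneous spaces]
{An elementary approach to the Chow rings\\ of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using equivariant intersection theory, Brion determined the rational
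Chow ring of a homogeneous space $G/H$, where $G$ is a connected
algebraic group, affine or not. We give a short proof of his theorem
which stays within ordinary intersection theory. It holds in every
characteristic, and $H$ need be neither connected nor reductive.
\end{abstract}

\maketitle

\section{Introduction}

For a connected affine algebraic group, Grothendieck computed the Chow
ring of the group itself (see \cite[p.~21]{Gr58}), and Brion the
rational Chow rings of its homogeneous spaces (see
\cite[Cor.~12]{Br98}). In \cite{Br09}, Brion extended both results to
an arbitrary connected algebraic group $G$. If $A$ is the Albanese
variety of $G$ and $H \subset G$ is an affine algebraic subgroup, then
his Theorem 3.8 reads
$$
\A^*(G/H)_{\bQ} \cong
\big( \A^*(A)_{\bQ} \otimes S_{H^0} \big)^{H/H^0}/I.
$$
Here $S_{H^0}$ is the ring of rational Weyl group invariants of $H^0$,
and $I$ is an explicit ideal.

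\medskip

The proof in \cite{Br09}, the only one that we know of, takes place in
the equivariant intersection theory of Edidin and Graham \cite{EG98}.
It establishes four comparison statements for equivariant Chow rings.
These rest on two results on torus actions from \cite{Br97}, and on
Vistoli's structure theorem for the Chow groups of arbitrary flag
bundles \cite[Thm.~2.3]{Vi89}.

\medskip

This note proves the theorem (Theorem \ref{thm:main}) without any of
these tools. The idea is to treat a maximal torus $D$ of $H$ first.
Up to an affine space bundle, $G/D$ is a torus torsor over the
\emph{product} of $A$ and a flag variety. So its rational Chow ring can
be written down at once, and is generated by $\A^*(A)$ and the
characters of $D$ (Proposition \ref{prop:torus}). With generators of
this kind, the passage to $G/H$ needs no structure theorem for flag
bundles. Indeed, a Weyl-invariant polynomial in the characters of $D$
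is a combination of Chern characters of $H^0$-modules, and those
visibly live on $G/H^0$.

\medskip

Our contribution is this arrangement of the argument; the ingredients
are known. The product decomposition (Lemma \ref{lem:prod}) and its
application to the integral Chow ring of $G$ (Theorem \ref{thm:group})
are due to Brion \cite[Lem.~2.1, Thm.~2.7]{Br09}, who does not use them
to prove his Theorem 3.8. The comparison of $G/H$ with $G/D$ goes back
to Leray and Borel in topology (see \cite{Bo53}). The realization of
invariants by representations (Lemma \ref{lem:span}) is used by Vistoli
\cite{Vi89}, after Atiyah and Hirzebruch; see also the discussion in
\cite{EG97}. The presentation of the Chow ring of a flag variety
(Lemma \ref{lem:flag}) is that of Borel and Demazure
\cite{Bo53,De73}. We include proofs of all three lemmas, so that no
result of \cite{Br09} is assumed.

\medskip

The description of $I$ in \cite{Br09} involves a pair of maps whose
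arguments must not be allowed to vary independently. We therefore list
the generators of $I$ explicitly, and compare the two formulations in
Remarks \ref{rem:final}.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic.
Algebraic groups and algebraic subgroups are smooth; kernels, centres,
intersections and preimages are taken as schemes. Modules are
finite-dimensional. We write $\X(K)$ for the character group of $K$.
A $K$-torsor $E \to Y$ has a \emph{characteristic homomorphism}
$\X(K) \to \Pic(Y)$, $\chi \mapsto c_1(E \times^K k_{\chi})$.

We fix a connected algebraic group $G$. By Chevalley's theorem, its
largest connected affine algebraic subgroup $G_{\aff}$ is the kernel of
a homomorphism $\alpha$ from $G$ onto an abelian variety $A$. The maps
induced by $\alpha$ on quotients of $G$ are also written $\alpha$, and
$$
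\gamma_A : \X(G_{\aff}) \longrightarrow \Pic(A)
$$
is the characteristic homomorphism of the torsor $G \to A$. By
Rosenlicht's theorem \cite[Cor.~5, p.~440]{Ro56}, we have
$G = G_{\aff} \, G_{\ant}$, where the largest anti-affine subgroup
$G_{\ant}$ is central.

We use four standard facts on Chow rings of smooth varieties.

\smallskip

\noindent
(F1) If $E \to Y$ is a torsor under a torus, then $\A^*(E)$ is the
quotient of $\A^*(Y)$ by the ideal generated by the image of the
characteristic homomorphism. (For $\bG_m$, this is the localization
sequence for the zero section of a line bundle,
\cite[Ex.~2.6.3]{Fu98}; then induct on the rank.)

\smallskip

\noindent
(F2) If $P \subset G$ is a connected solvable affine algebraic subgroup
with maximal torus $D$, then $\A^*(G/P) \cong \A^*(G/D)$ by pull-back.
(The map $G/D \to G/P$ is Zariski locally trivial with fibre an affine
space, so homotopy invariance \cite[Thm.~8.3]{Gi81} applies.)

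\smallskip

\noindent
(F3) If $\cB$ is a flag variety, then
$\A^*(Y) \otimes \A^*(\cB) \cong \A^*(Y \times \cB)$. (The Bruhat cells
give surjectivity, \cite[Ex.~1.10.2]{Fu98}. The coefficient of a
Schubert class is recovered by intersecting with the opposite Schubert
class and pushing forward to $Y$.)

\smallskip

\noindent
(F4) If $E \to Y$ is a torsor under a finite constant group $\Gamma$,
then $\A^*(Y)_{\bQ} \cong \A^*(E)_{\bQ}^{\Gamma}$ by pull-back
\cite[Ex.~1.7.6]{Fu98}.

\section{Algebraic groups}

\subsection{Quotient by a Borel subgroup}

Let $T \subset B$ be a maximal torus and a Borel subgroup of
$G_{\aff}$. Let $\bar G$ be the adjoint group of $G_{\aff}$, that is,
the quotient of the reductive group $G_{\aff}/R_u(G_{\aff})$ by its
centre. Denote by $\bar T \subset \bar B$ the images of $T \subset B$.
The centre of a connected reductive group lies in every maximal torus.
Hence $B$ is the preimage of $\bar B$ in $G_{\aff}$, and
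$$
\cB := G_{\aff}/B = \bar G/\bar B.
$$
The central subgroup scheme $G_{\aff} \cap G_{\ant}$ maps trivially to
$\bar G$. As $G/G_{\ant} \cong G_{\aff}/(G_{\aff} \cap G_{\ant})$, the
quotient map $G_{\aff} \to \bar G$ extends to a homomorphism
$$
\rho : G \longrightarrow \bar G
$$
which is trivial on $G_{\ant}$.

\begin{lemma}\label{lem:prod}
The pair $(\alpha,\rho)$ induces an isomorphism
$G/B \cong A \times \cB$.
\end{lemma}

\begin{proof}
Let $G$ act on $A \times \cB$ through $(\alpha,\rho)$. This action is
transitive, because $G$ is transitive on $A$ and $G_{\aff}$ on $\cB$.
The stabilizer scheme of the base point is
$G_{\aff} \cap \rho^{-1}(\bar B) = B$.
\end{proof}

Over the two factors through the base point, the $B$-torsor
$G \to A \times \cB$ restricts to $B G_{\ant} \to A$ and
$G_{\aff} \to \cB$. Let $c_A$ and $c_{\cB}$ be the characteristic
homomorphisms of these two torsors. Although we shall not need it, we
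record the Chow ring of $G$, with the argument of
\cite[Thm.~2.7]{Br09}.

\begin{theorem}\label{thm:group}
The ring $\A^*(G)$ is the quotient of $\A^*(A) \otimes \A^*(\cB)$ by
the ideal generated by the
$c_A(\chi) \otimes 1 + 1 \otimes c_{\cB}(\chi)$, $\chi \in \X(B)$.
\end{theorem}

\begin{proof}
By (F2), Lemma \ref{lem:prod} and (F3), we have
$\A^*(G/T) \cong \A^*(A) \otimes \A^*(\cB)$. The two components of the
class of $\chi \in \X(T) = \X(B)$ are found by restricting to the two
factors. Now apply (F1) to $G \to G/T$.
\end{proof}

\subsection{Weyl group invariants}

For a torus $D$, put $S_D := \Sym\big(\X(D)_{\bQ}\big)$. To a
$D$-module $V$ with weight spaces $V_{\mu}$, we attach the power sums
$$
p_j(V) := \sum_{\mu \in \X(D)} \dim(V_{\mu}) \, \mu^j \in S_D
\qquad (j \geq 0).
$$
If $D$ is a maximal torus of a connected affine algebraic group $K$,
with Weyl group $W$, we put $S_K := S_D^W$. We denote by $S_K^+$ the
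ideal of $S_K$ consisting of the elements without constant term.

\begin{lemma}\label{lem:span}
The vector space $S_K$ is spanned by the $p_j(V)$, where $j \geq 0$ and
$V$ is a $K$-module.
\end{lemma}

\begin{proof}
Dividing by $R_u(K)$ changes neither $D$ nor $W$
\cite[Prop.~11.20]{Bo91}, so we may take $K$ reductive. The linear map
$e^{\mu} \mapsto \mu^j$, from the group algebra $\bQ[\X(D)]$ to the
degree $j$ part of $S_D$, is $W$-equivariant. It is surjective by
polarization, hence surjective on invariants, and it sends the formal
character of $V$ to $p_j(V)$. Finally, formal characters span
$\bQ[\X(D)]^W$, since that of the simple module of highest weight $\mu$
is the orbit sum of $\mu$ plus orbit sums of smaller dominant weights
(see \cite[II.2]{Ja03}).
\end{proof}

The characteristic homomorphism of $\bar G \to \cB$ extends to a ring
homomorphism $c : S_{\bar T} \to \A^*(\cB)_{\bQ}$. We recall its
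description, with a well-known proof.

\begin{lemma}\label{lem:flag}
The map $c$ is surjective, and $S_{\bar G}^+$ generates its kernel.
\end{lemma}

\begin{proof}
For a $\bar G$-module $V$, the vector bundle
$\bar G \times^{\bar B} V$ is trivial, and its Chern roots are the
images under $c$ of the weights of $V$. So $c\big(p_j(V)\big) = 0$ for
$j > 0$. By Lemma \ref{lem:span}, $c$ factors through
$C := S_{\bar T}/(S_{\bar G}^+)$.

By the invariant theory of reflection groups \cite[V.5]{Bou68}, $C$ is
a graded complete intersection, of dimension $|W|$ over $\bQ$ and of
top degree $\dim(\cB)$, where $W$ is the Weyl group of $\bar G$. Thus
every non-zero ideal of $C$ contains the top degree component, which is
the socle and is a line. But $c$ does not vanish in that degree, since
some character of $\bar B$ defines an ample line bundle. Hence $C$
embeds in $\A^*(\cB)_{\bQ}$. The latter is spanned by the $|W|$
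Schubert classes, so the embedding is onto.
\end{proof}

By the structure of the reductive group $G_{\aff}/R_u(G_{\aff})$, we
have $\X(T)_{\bQ} = \X(G_{\aff})_{\bQ} \oplus \X(\bar T)_{\bQ}$, and
the Weyl group fixes the first summand pointwise. Therefore,
\begin{equation}\label{eqn:split}
S_T = S_{\bar T}[\chi_1,\ldots,\chi_m]
\quad \text{and} \quad
S_{G_{\aff}} = S_{\bar G}[\chi_1,\ldots,\chi_m]
\end{equation}
are polynomial rings in a basis $\chi_1,\ldots,\chi_m$ of
$\X(G_{\aff})$.

\section{Homogeneous spaces}

\subsection{Quotients by tori}

Let $D \subset T$ be a subtorus, and $r : S_T \to S_D$ the restriction
map. The pull-back $\alpha^*$ and the characteristic homomorphism of
$G \to G/D$ define a homomorphism of graded rings
$$
\Phi_D : \A^*(A)_{\bQ} \otimes S_D \longrightarrow \A^*(G/D)_{\bQ}.
$$

\begin{proposition}\label{prop:torus}
The map $\Phi_D$ is surjective, and its kernel is generated by the
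elements
\begin{equation}\label{eqn:rel}
1 \otimes r(\chi) - \gamma_A(\chi) \otimes 1
\quad \big(\chi \in \X(G_{\aff})\big),
\qquad
1 \otimes r(f) \quad \big(f \in S_{\bar G}^+\big).
\end{equation}
\end{proposition}

\begin{proof}
First let $D = T$. By (F2), Lemma \ref{lem:prod} and (F3), we have
$\A^*(G/T) \cong \A^*(A) \otimes \A^*(\cB)$. The line bundle on $G/T$
attached to a character of $\bar T$ is the pull-back of the
corresponding one on $\cB$. So by Lemma \ref{lem:flag}, the restriction
of $\Phi_T$ to $\A^*(A)_{\bQ} \otimes S_{\bar T}$ is already
surjective, with kernel generated by $1 \otimes S_{\bar G}^+$. By
(\ref{eqn:split}), it remains to adjoin the variables
$1 \otimes \chi_i$. Each of them has the same image as
$\gamma_A(\chi_i) \otimes 1$, by the definition of $\gamma_A$. This
proves the assertion for $T$.

In general, $G/D \to G/T$ is a torsor under $T/D$. By (F1), the ring
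$\A^*(G/D)_{\bQ}$ is obtained from $\A^*(G/T)_{\bQ}$ by killing the
classes of the characters of $T/D$. These characters generate the
kernel of the surjection $r$, whence the result.
\end{proof}

\subsection{Rational Chow ring}

Let $H \subset G$ be an affine algebraic subgroup; then
$H^0 \subset G_{\aff}$. Let $D$ be a maximal torus of $H$, and choose
$T$ containing $D$. Denote by $N$ the normalizer of $D$ in $H(k)$.
Since the maximal tori of $H^0$ are conjugate, $N$ maps onto $H/H^0$.

The group $N$ acts by right multiplication on $G/D$, $G/H^0$ and $A$,
and hence on their Chow rings by pull-back. It also acts on $S_D$, by
$(n \mu)(t) := \mu(n^{-1} t n)$ for $\mu \in \X(D)$. Its diagonal
action on
$$
R := \A^*(A)_{\bQ} \otimes S_D
$$
factors through a finite group. Indeed, the subgroup $N \cap H^0(k)$
has finite index, acts trivially on $A$, and acts on $S_D$ as the Weyl
group of $H^0$. For the same reason,
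\begin{equation}\label{eqn:inv}
R^N = \big( \A^*(A)_{\bQ} \otimes S_{H^0} \big)^{H/H^0},
\end{equation}
where $H/H^0$ acts on $A$ by translations and on $S_{H^0}$ by
conjugation.

\begin{theorem}\label{thm:main}
For any connected algebraic group $G$ and any affine algebraic subgroup
$H$, the elements {\rm (\ref{eqn:rel})} belong to the ring
{\rm (\ref{eqn:inv})}. If $I$ is the ideal that they generate in it,
then there is an isomorphism of graded rings
$$
\A^*(G/H)_{\bQ} \cong
\big( \A^*(A)_{\bQ} \otimes S_{H^0} \big)^{H/H^0}/I.
$$
\end{theorem}

\begin{proof}
Let $q : G/D \to G/H^0$ be the natural map; it is $N$-equivariant.

\medskip

\noindent
\emph{Step 1.} The elements (\ref{eqn:rel}) are $N$-invariant, and
$\Phi_D$ induces an isomorphism $R^N/I \cong \A^*(G/D)_{\bQ}^N$.

The class $\gamma_A(\chi)$ is invariant under all translations, because
$G$ acts on the line bundle $G \times^{G_{\aff}} k_{\chi}$. The
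character $\chi$ is invariant under conjugation by
$G = G_{\aff} \, G_{\ant}$, so $N$ fixes $r(\chi)$. As for $r(f)$,
Lemma \ref{lem:span} lets us take $f = p_j(V)$ for a $\bar G$-module
$V$. Then $H$ acts on $V$ through $\rho$, so $N$ permutes the weight
spaces of $D$ and fixes $r(f)$.

Right multiplication by $n \in N$ pulls $G \times^D k_{\mu}$ back to
$G \times^D k_{n\mu}$, and hence $\Phi_D$ is $N$-equivariant. Now
average over the finite image of $N$ in Proposition \ref{prop:torus}.
This shows that $R^N$ maps onto $\A^*(G/D)_{\bQ}^N$. It also shows that
an invariant $R$-linear combination of the elements (\ref{eqn:rel}) is
an $R^N$-linear combination of them.

\medskip

\noindent
\emph{Step 2.} The map $q^*$ is injective on $\A^*(G/H^0)_{\bQ}$.

Choose a Borel subgroup $P \supset D$ of $H^0$. By (F2), we may replace
$q$ with the smooth proper map $\pi : G/P \to G/H^0$. Let $d$ be the
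dimension of its fibre $H^0/P$. Take a character of $P$ whose line
bundle is ample on $H^0/P$, and let $\xi \in \A^1(G/P)$ be its class.
Then $\pi_*(\xi^d) = e \, [G/H^0]$, where $e > 0$ is the degree of
$\xi^d$ on the fibre. The projection formula gives
$\pi_*(\xi^d \cdot \pi^* y) = e \, y$ for all $y$.

\medskip

\noindent
\emph{Step 3.} The image of $q^*$ contains $\A^*(G/D)_{\bQ}^N$.

Let $V$ be an $H^0$-module. The pull-back under $q$ of the vector
bundle $G \times^{H^0} V$ is the direct sum of the line bundles
attached to the weights of $V$. Thus, for $a \in \A^*(A)_{\bQ}$,
$$
\Phi_D\big( a \otimes p_j(V) \big) =
q^* \Big( \alpha^*(a) \cdot j! \, \ch_j\big( G \times^{H^0} V \big) \Big),
$$
where $\ch_j$ is the degree $j$ part of the Chern character. By Lemma
\ref{lem:span}, the image of $q^*$ therefore contains
$\Phi_D\big(\A^*(A)_{\bQ} \otimes S_{H^0}\big)$. In particular, it
contains $\Phi_D(R^N) = \A^*(G/D)_{\bQ}^N$.

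\medskip

As $q^*$ is equivariant, Steps 2 and 3 show that it is bijective on
$N$-invariants. Together with (F4) and Step 1, this gives
$$
\A^*(G/H)_{\bQ} \cong \A^*(G/H^0)_{\bQ}^{H/H^0}
\cong \A^*(G/D)_{\bQ}^N \cong R^N/I,
$$
and we conclude by (\ref{eqn:inv}).
\end{proof}

\begin{remarks}\label{rem:final}
(i) In \cite[Thm.~3.8]{Br09}, the ideal $I$ is said to be generated by
the image of a map $(\gamma_A, r^+_{H^0})$ defined on
$\X(G_{\aff})_{\bQ} \times S^+_{G_{\aff}}$, where $r^+_{H^0}$ is our
$r$. By (\ref{eqn:split}), the ideal $S^+_{G_{\aff}}$ is generated by
the characters $\chi$ of $G_{\aff}$ and the $f \in S^+_{\bar G}$. The
elements (\ref{eqn:rel}) are the images of the corresponding pairs
$(\chi,\chi)$ and $(0,f)$, up to a sign. The sign is removed by the
automorphism of $S_{H^0}$ which is $(-1)^j$ in degree $j$.

This is the reading used in \cite[Prop.~3.10]{Br09}, and it matches the
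quotient by $S^+_{G_{\aff}}$ with which the proof of
\cite[Thm.~3.8]{Br09} ends. One cannot allow all pairs. For instance,
let $G$ be an extension of an elliptic curve by $\bG_m$, with class
$\gamma \in \Pic^0(A)$ of infinite order, and let $H = \bG_m$. Then
$G/H = A$, and $\gamma \otimes 1$ has non-zero image in
$\A^*(G/H)_{\bQ}$.

\smallskip

\noindent
(ii) As observed in \cite{Br09}, the theorem covers every homogeneous
variety. After dividing $G$ by the kernel of the action, the stabilizer
$H$ is an affine subgroup scheme \cite[Lemma, p.~154]{Ma63}. The map
$G/H_{\red} \to G/H$ is finite, flat and bijective, so it induces an
isomorphism of rational Chow rings.
\end{remarks}

\end{document}
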